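\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RE}{{\mathbb{R}}}
\newcommand{\CO}{{\mathbb{C}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\HH}{{\mathcal{H}}}
\newcommand{\FF}{{\mathcal{F}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\OG}{\operatorname{O}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\def\bra{\langle}
\def\ket{\rangle}
\def\ii{\sqrt{-1}\,}
\def\qed{$\hfill\Box$\vspace{8pt}}
\def\pf{\noindent{\em Proof:} }

\begin{document}
\title{Gaussian maximisers for bosons and fermions\\
and the norm of the exterior product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
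We study multilinear forms with Gaussian kernels in bosonic and fermionic
systems. For bosons, we deduce from a known inequality that the product vector
closest to a Gaussian vector is Gaussian. We then prove that for fermions, the
multilinear form defined by any Gaussian state attains its Hilbert--Schmidt
norm on Gaussian operators, and that this norm is multiplicative. The proof
applies the determinant formula for the overlap of two vacua to a large number
of replicas. We then obtain the inequality
$|\xi\wedge\eta|\le(4/3)^{d/4}|\xi|\,|\eta|$ for forms of definite parity in
dimension $d$, together with its weighted versions. All are sharp when $d$ is
even. Finally, we consider Yang's problem on the largest eigenvalue of the
$K$-particle density matrix of fermions. We determine its exponential growth
rate at all densities. When $K$, the particle number and the dimension are
even, we prove Yang's conjectured bound up to a factor $e\sqrt{K/2}$.
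We do not remove this factor.

\medskip\noindent
Keywords: Gaussian kernels, spinor representation, exterior product,
reduced density matrices\\
MSC(2020): Primary 15A75; Secondary 81V74, 81P42, 53D50, 60B20
\end{abstract}

\section{Introduction}\label{intro}

A variational problem with Gaussian data often has a Gaussian solution.
Lieb \cite{Li} proved this for linear operators with complex Gaussian kernels,
in a range of exponents, and for multilinear forms with real ones. His method
rests on the multiplicativity of the optimal constant under tensor products.
For fermions, sharp inequalities are known for particular kernels
\cite{CL93,CL08}, and Gaussian optimality has been proposed for a class of
channels \cite{Br}, but we know of no general theorem for multilinear forms.
The optimal constant for fermionic state vectors need not be multiplicative
(see \S\ref{wedge}). The principle itself can also fail: Adesso \cite{Ad}
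showed that Gaussian decompositions need not be optimal for the fermionic
entanglement of formation.

A long-standing fermionic problem of this type comes from off-diagonal
long-range order. Let $E=\CO^d$ and give $\ext^\bullet E$ the inner product in
which the standard monomials are orthonormal. For $a+b+c=d$, put
\[ \lambda(a,b,c)=\max\big\{\,|\xi\wedge\eta|^2\;\big|\;
   \xi\in\ext^aE,\ \eta\in\ext^bE,\ |\xi|=|\eta|=1\,\big\}. \]
With $K=a$ and $N=a+b$, this is the largest possible eigenvalue of the
$K$-particle density matrix of $N$ fermions, normalised to have trace
$\binom NK$. It is also a case of the Hadamard--Schwarz problem \cite{IKKS}.
Yang \cite{Y62} solved the case $K=2$, and Bell \cite{Be} showed that the
eigenvalue is $O(N^{\lfloor K/2\rfloor})$ for fixed $K$. Yang conjectured that
pairing states are extremal (see \cite{Y63,Re}). For even $a,b,c$, these are the
powers of a standard symplectic form, and the conjecture reads
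\begin{equation}\label{yang}
 \lambda(a,b,c)=Y(a,b,c),\qquad
 Y(a,b,c)=\frac{(\frac{a+b}2)!\,(\frac{b+c}2)!\,(\frac{a+c}2)!}
               {(\frac a2)!\,(\frac b2)!\,(\frac c2)!\,(\frac d2)!}.
\end{equation}
For fixed $K$, the conjecture was recently confirmed to leading order in $N$
in \cite[Theorem~8]{dF}, which also discusses Visconti's proof for hard-core
bosons. These results do not reach the regime in which $K$ is comparable to
$N$. There the elementary bound $\binom NK$ is roughly the square of the
conjectured value in infinite dimensions.

In this paper we solve the Gaussian maximiser problem for fermions in the
Hilbert--Schmidt norm, for every Gaussian state and any number of subsystems
(Theorem~\ref{main} and Corollary~\ref{states}). As a consequence, we solve
Yang's problem in two forms. When the particle number is left free and $d$ is
even, the exponentials of a symplectic form are exact maximisers
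(Theorem~\ref{product}). When it is prescribed, pairing states give the correct
exponential rate for all $K,N,d$, and
\[ Y(a,b,c)\le\lambda(a,b,c)\le e\sqrt{\min(a,b,c)/2}\;\,Y(a,b,c) \]
for all positive even $a,b,c$ (Theorem~\ref{rdm}). We fall short of the
equality (\ref{yang}) by this factor.

Our starting point is Wu's treatment of bosons and fermions \cite{Wu}, which
builds on Woodhouse's \cite{Wo}. There, parallel transport between
polarisations $J_0$ and $J_1$ is the orthogonal projection rescaled by a power
of $\det\frac{J_0+J_1}2$. In particular, the overlap of two vacua is a
determinant. We take $r$ replicas of the system and permute them independently
in each subsystem. This is a change of polarisation, and the average overlap
bounds the contribution of every product state. If we rotate the replicas
instead of permuting them, the average overlap involves only Gaussian product
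states. The two averages have the same exponential rate, because both
determinants converge to one defined over a free group.

Several ingredients are borrowed. Bounding product states by projection onto
the symmetric subspace is standard \cite{Ha}. Averages over random covers occur
in \cite{SV,Vo}, and local approximation of determinants in \cite{Lu,Ly}. The
description of rotation-invariant replica states is a case of Howe duality
\cite{Ho}; see \cite{BSS} for a recent use of replicas of Gaussian states. That
a pair of conjugate copies can violate multiplicativity is familiar from
\cite{WH}.

We proceed as follows. In \S\ref{bos}, we treat bosons for comparison.
In \S\ref{ferm}, we introduce Gaussian forms, prove the main theorem and
translate it into the language of states. We then apply it to the exterior
product and to density matrices. In \S\ref{con}, we contrast the two statistics
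and say what is left open. Appendix~\ref{A} contains the facts on random
matrices that we use, and Appendix~\ref{B} those on Gaussian forms.

\section{Gaussian maximisers for bosonic systems}\label{bos}

\subsection{Vacua and their overlaps}

Fix a complex polarisation of a symplectic vector space of dimension $2n$.
The quantum Hilbert space consists of the holomorphic functions on $\CO^n$ that
are square integrable for the standard complex Gaussian measure. Inner products
are conjugate linear in the first variable throughout. The vacua of the other
polarisations are the multiples of
\[ g_Z(z)=\exp(\tfrac12z^TZz),\qquad Z=Z^T,\quad\|Z\|<1, \]
which we call Gaussian vectors. The metaplectic group acts unitarily and
permutes their rays transitively, and (see \cite[\S2.3]{Wu})
\begin{equation}\label{bos-overlap}
 \bra g_{Z'},g_Z\ket=\det(1-\bar Z'Z)^{-1/2}.
\end{equation}

\subsection{The closest product vector}

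Let $\CO^n=\CO^{n_1}\oplus\cdots\oplus\CO^{n_k}$. We use the following form of
the Brascamp--Lieb inequality \cite[Theorem~1]{CDP}. Suppose that
$(\zeta_1,\dots,\zeta_k)$ is a centred real Gaussian vector whose covariance is
at most twice its block diagonal part. Then
$\EE\prod_j|f_j(\zeta_j)|\le\prod_j(\EE|f_j(\zeta_j)|^2)^{1/2}$.

\begin{prop}\label{bos-main}
If $\Psi$ is a Gaussian vector, the maximum of
$|\bra\Psi,f_1\otimes\cdots\otimes f_k\ket|$ over unit vectors $f_j$ is attained
with all $f_j$ Gaussian. It is multiplicative under tensor products of such
systems.
\end{prop}

\pf
By (\ref{bos-overlap}), the overlap of $\Psi$ with the normalised $g_{Z'}$ tends
to zero as $\|Z'\|\to1$. So it has a maximum over block diagonal $Z'$. Applying
a metaplectic transformation in each factor, we may assume that the maximum is
at $Z'=0$ and, after scaling, that $\Psi=g_Z$. The vanishing of the first
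variation in $Z'$ says that the diagonal blocks of $Z$ are zero.

Let $\zeta$ be the centred Gaussian vector in $\CO^n$ with $\EE\zeta\zeta^*=1$
and $\EE\zeta\zeta^T=\bar Z$. Its real covariance form is
$w\mapsto\frac12(|w|^2+\operatorname{Re}w^T\bar Zw)$, which lies between $0$ and
$|w|^2$. Each block $\zeta_j$ is a standard complex Gaussian vector. By Wick's
formula, $\bra g_Z,f\ket=\EE f(\zeta)$ for every polynomial $f$. Hence
\begin{equation}\label{bos-ineq}
 |\bra g_Z,f_1\otimes\cdots\otimes f_k\ket|\le\|f_1\|\cdots\|f_k\|,
\end{equation}
with equality when every $f_j$ is $1$. Multiplicativity follows because the
conditions on $Z$ are preserved by direct sums.
\qed

\section{Gaussian maximisers for fermionic systems}\label{ferm}

\subsection{Gaussian forms and their overlaps}

Let $V$ be a Euclidean space of dimension $D$, identified with its dual, and let
$\theta^1,\dots,\theta^D$ be an orthonormal basis. As in \cite[\S3.1]{Wu}, we
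work in the pre-quantum space $\HH_0(V)=\ext^\bullet V^\CO$. We normalise the
inner product so that the monomials in the $\theta^p$ are orthonormal. For a
complex skew-symmetric matrix $Z$, set
\[ G_Z=\exp\Big(\sum_{p<q}Z_{pq}\,\theta^p\wedge\theta^q\Big). \]
A form is {\em Gaussian} if it is a limit of multiples of such forms.
Gaussian forms are even. An orthogonal map $R$ of $V$ acts unitarily on
$\HH_0(V)$, and $RG_Z=G_{RZR^{-1}}$.

If $A$ and $B$ are real and skew-symmetric, with operator norms less than $1$,
then
\begin{equation}\label{overlap}
 \bra G_A,G_B\ket=\det(1-AB)^{1/2}
 =\exp\Big(-\frac12\sum_{s\ge1}\frac{\tr(AB)^s}s\Big)>0.
\end{equation}
A proof is recalled in \S\ref{B1}. When $A,B$ tend to complex structures
$J_0,J_1$, the overlap becomes $2^{D/2}\big(\det\frac{J_0+J_1}2\big)^{1/2}$.
This is a power of the factor in the fermionic parallel transport, and it
vanishes on the cut locus \cite[\S3.3, \S A.3]{Wu}. Taking norms less than $1$
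keeps us away from these zeros.

Fix an orthogonal decomposition $V=V_1\oplus\cdots\oplus V_k$, with projections
$P_1,\dots,P_k$. A form has {\em definite parity} if it is even or odd. Define
\[ M(A)=\max|\bra G_A,\xi_1\wedge\cdots\wedge\xi_k\ket|, \]
where each $\xi_j$ runs over the unit vectors of definite parity in
$\HH_0(V_j)$. Given a second system $V'=V_1'\oplus\cdots\oplus V_k'$, we
decompose $V\oplus V'$ into the subspaces $V_j\oplus V_j'$.

Let $\Gamma$ be the free group on $x_1,\dots,x_k$. For $w\in\Gamma$ and
$s\ge1$, put
\[ c_s(w)=\sum\tr(AP_{j_1}AP_{l_1}\cdots AP_{j_s}AP_{l_s}), \]
where the sum is over all indices such that
$x_{j_1}x_{l_1}^{-1}\cdots x_{j_s}x_{l_s}^{-1}=w$. We write $\tau_s(A)=c_s(1)$.
This is the von Neumann trace of $T^s$, where
$T=\sum_{j,l}AP_jAP_l\otimes x_jx_l^{-1}$ acts on $V\otimes\ell^2(\Gamma)$.
Since $\sum_jP_j\otimes x_j$ is orthogonal, $\|T\|\le\|A\|^2$, and so
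\begin{equation}\label{tau}
 |\tau_s(A)|\le D\,\|A\|^{2s}.
\end{equation}

\subsection{Replicas and the determinant over the free group}

\begin{thm}\label{main}
Let $A$ and $A'$ be real skew-symmetric operators on $V$ and $V'$, of norm at
most $1$. Then\\
1. the maximum $M(A)$ is attained with all $\xi_j$ Gaussian;\\
2. $M(A\oplus A')=M(A)\,M(A')$;\\
3. if $\|A\|<1$, then $\log M(A)=-\frac14\sum_{s\ge1}\tau_s(A)/s$.
\end{thm}

\pf
Let $M_{\rm G}(A)\le M(A)$ be the maximum over Gaussian unit vectors. Suppose
first that $\|A\|<1$, and put $L=-\frac12\sum_s\tau_s(A)/s$. We show that
\begin{equation}\label{sandwich}
 2\log M(A)\le L\le2\log M_{\rm G}(A).
\end{equation}

The space $V\otimes\RE^r$ is the sum of $r$ copies of $V$. For
$\xi\in\HH_0(V)$, let $\xi^{[r]}\in\HH_0(V\otimes\RE^r)$ be the exterior product
of the $r$ copies of $\xi$, taken in order. Then
$\bra\xi^{[r]},\eta^{[r]}\ket=\bra\xi,\eta\ket^r$ and $G_A^{[r]}=G_{A\otimes1}$.
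An element $u=(u_1,\dots,u_k)$ of $\OG(r)^k$ acts through the orthogonal map
$R_u=\sum_jP_j\otimes u_j$. Set
\[ F_r(u)=\bra G_A^{[r]},R_uG_A^{[r]}\ket. \]
By (\ref{overlap}), $F_r(u)>0$ and
\[ \log F_r(u)=-\frac12\sum_{s\ge1}\frac1s
   \tr\big((A\otimes1)R_u(A\otimes1)R_u^{-1}\big)^s. \]
The $s$-th trace is at most $rD\|A\|^{2s}$ in absolute value. It equals the
finite sum $\sum_wc_s(w)\tr w(u)$, in which the term $w=1$ is $r\tau_s(A)$.
Fix $\epsilon>0$ and truncate this series and the one for $L$, using
(\ref{tau}). We obtain a finite set $S\subset\Gamma\setminus\{1\}$ and real
numbers $b_w$, independent of $r$ and $u$, such that
\begin{equation}\label{local}
 \Big|\log F_r(u)-rL-\sum_{w\in S}b_w\tr w(u)\Big|\le\epsilon r.
\end{equation}

For the first inequality in (\ref{sandwich}), let $\xi_1,\dots,\xi_k$ attain
$M(A)$, and put
\[ \Xi=(\xi_1\wedge\cdots\wedge\xi_k)^{[r]}
      =\pm\,\xi_1^{[r]}\wedge\cdots\wedge\xi_k^{[r]}. \]
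If $\pi=(\pi_1,\dots,\pi_k)$ consists of permutation matrices, then
$R_\pi\Xi=\chi(\pi)\,\Xi$, where $\chi(\pi)$ is the product of $\sgn\pi_j$ over
those $j$ for which $\xi_j$ is odd. Let the $\pi_j$ be independent and uniform.
The operator $\EE\,\chi(\pi)R_\pi$ is an orthogonal projection whose range
contains the unit vector $\Xi$. Therefore
\[ M(A)^{2r}=|\bra G_A^{[r]},\Xi\ket|^2\le\EE\,\chi(\pi)F_r(\pi)
   \le\EE\,F_r(\pi). \]
By (\ref{local}) and Lemma~\ref{perm}.2, the right side is at most
$\exp(rL+\epsilon r+o(r))$. Letting $r\to\infty$ and then $\epsilon\to0$ gives
$2\log M(A)\le L$.

For the second inequality, let $u$ be Haar distributed in $\OG(r)^k$. Then
$\EE\,R_u$ is the tensor product over $j$ of the projections onto the
$\OG(r)$-invariants in $\HH_0(V_j\otimes\RE^r)$. By Lemma~\ref{inv}, there is a
number $C_r$, bounded by a polynomial in $r$, such that
\[ \EE\,F_r(u)=C_r\int|\bra G_A,\Phi_1\wedge\cdots\wedge\Phi_k\ket|^{2r}
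   \,d\Phi_1\cdots d\Phi_k\le C_r\,M_{\rm G}(A)^{2r}. \]
Here each $d\Phi_j$ is a probability measure on Gaussian unit vectors. On the
other hand, Jensen's inequality, (\ref{local}) and Lemma~\ref{haar} give
\[ \log\EE\,F_r(u)\ge\EE\log F_r(u)\ge rL-\epsilon r-o(r). \]
Hence $L\le2\log M_{\rm G}(A)$.

This proves parts~1 and 3 when $\|A\|<1$. If also $\|A'\|<1$, part~2 follows
from $\tau_s(A\oplus A')=\tau_s(A)+\tau_s(A')$. Both $M$ and $M_{\rm G}$ are
maxima of continuous functions over fixed compact sets, so they are continuous
in $A$. Parts~1 and 2 therefore extend to norm $1$.
\qed

Part~3 expresses $M(A)^4$ as the Fuglede--Kadison determinant of $1-T$.
Suppose that all the diagonal blocks $P_jAP_j$ vanish. A non-zero term of $c_s$
then has distinct consecutive indices, so its word is reduced and
$\tau_s(A)=0$. Thus $M(A)=1$, which is a fermionic counterpart of
(\ref{bos-ineq}).

\subsection{Gaussian states}

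Now let $\dim V_j=2n_j$ and $n=\sum_jn_j$. The complex Clifford algebra of $V$
has self-adjoint generators $\gamma_p$ with
$\gamma_p\gamma_q+\gamma_q\gamma_p=2\delta_{pq}$. It is the algebra of all
operators on the Fock space $\FF=\FF_1\otimes\cdots\otimes\FF_k$. The even part
of the Clifford algebra of $V_j$ consists of the parity-preserving operators on
$\FF_j$, acting on that factor alone.

The symbol map $\sigma$ sends $\gamma_{p_1}\cdots\gamma_{p_s}$, with distinct
indices, to $\theta^{p_1}\wedge\cdots\wedge\theta^{p_s}$. It is independent of
the orthonormal basis and satisfies $\tr(X^*Y)=2^n\bra\sigma X,\sigma Y\ket$.
An operator is called Gaussian if its symbol is. A {\em Gaussian state} is an
operator that has the form
\[ \rho=\prod_{i=1}^n\tfrac12\big(1+\ii\nu_i\,\gamma_{2i-1}\gamma_{2i}\big),
   \qquad-1\le\nu_i\le1, \]
in some orthonormal basis of $V$. Equivalently, $\sigma(\rho)=2^{-n}G_{\ii A}$
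with $A$ real and $\|A\|\le1$. Projections onto Slater determinants are
examples. Define
\[ m(\rho)=\max|\tr(\rho\,X_1\cdots X_k)|, \]
where $X_j$ runs over the even operators on $\FF_j$ of Hilbert--Schmidt norm $1$.

\begin{cor}\label{states}
Let $\rho$ and $\rho'$ be Gaussian states. Then\\
1. the maximum $m(\rho)$ is attained with all $X_j$ Gaussian;\\
2. $m(\rho\otimes\rho')=m(\rho)\,m(\rho')$;\\
3. if $\rho$ is the projection onto a unit vector $\Psi$, then
$|\bra\Psi,\phi_1\otimes\cdots\otimes\phi_k\ket|^2\le m(\rho)$ for all unit
vectors $\phi_j\in\FF_j$ of definite parity.
\end{cor}

\pf
We have
$\tr(\rho\,X_1\cdots X_k)=\bra G_{\ii A},\sigma X_1\wedge\cdots\wedge\sigma X_k\ket$,
and the Hilbert--Schmidt norm of $X_j$ is $2^{n_j/2}|\sigma X_j|$. The
substitution $\theta^p\mapsto e^{\ii\pi/4}\theta^p$ is a unitary automorphism of
$\HH_0(V)$. It preserves each $\HH_0(V_j)$, preserves Gaussian forms, and sends
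$G_A$ to $G_{\ii A}$. Since Gaussian forms are even, Theorem~\ref{main}.1 gives
part~1 and the identity $m(\rho)=2^{-n/2}M(A)$. Part~2 then follows from
Theorem~\ref{main}.2. For part~3, take $X_j$ to be the projection onto $\phi_j$.
\qed

For a pure state, $\rho$ may be regarded as the vector $\Psi\otimes\bar\Psi$ of
a doubled system. So the conclusions of Proposition~\ref{bos-main} hold for
fermions after the system is paired with its conjugate.

\subsection{The norm of the exterior product}\label{wedge}

Let $E=\CO^d$, with basis $e_1,\dots,e_d$. Write $\xi^{(a)}$ for the component
of degree $a$ of $\xi\in\ext^\bullet E$. For $0<t<1$, define
\[ \|\xi\|_t^2=\sum_{a=0}^d t^{-a/2}(1-t)^{(d-a)/2}\,|\xi^{(a)}|^2. \]
When $d$ is even, put $\omega=e_1\wedge e_2+\cdots+e_{d-1}\wedge e_d$.

\begin{thm}\label{product}
Let $\xi,\eta\in\ext^\bullet E$, with $\xi$ of definite parity. Then\\
1. $\|\xi\wedge\eta\|_{s+t}\le\|\xi\|_s\,\|\eta\|_t$ whenever $s,t>0$ and
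$s+t<1$;\\
2. $|\xi\wedge\eta|\le(4/3)^{d/4}\,|\xi|\,|\eta|$;\\
3. for even $d$, equality holds in part~1 for $\xi=e^{s\omega}$,
$\eta=e^{t\omega}$, and in part~2 for $\xi=\eta=e^{\omega/\sqrt2}$.
\end{thm}

\pf
1. The products of $\xi$ with the even and odd parts of $\eta$ are orthogonal,
so we may assume that $\eta$ also has definite parity. Let $\int\psi$ be the
coefficient of $e_1\wedge\cdots\wedge e_d$ in $\psi$. The norms $\|\cdot\|_v$
and $\|\cdot\|_{1-v}$ are dual under the pairing $\int\psi\wedge\zeta$. With
$t_1=s$, $t_2=t$ and $t_3=1-s-t$, it is thus enough to show that
\begin{equation}\label{trilinear}
 \Big|\int\xi_1\wedge\xi_2\wedge\xi_3\Big|
 \le\|\xi_1\|_{t_1}\|\xi_2\|_{t_2}\|\xi_3\|_{t_3}
\end{equation}
for all $\xi_j$ of definite parity.

Put $Q=\prod_j\sqrt{1-t_j}$ and $w_j=\sqrt{t_j(1-t_j)}/Q$. Take three copies
$E_j$ of $E$, with bases $e_i^j$, and let $\FF_j=\ext^\bullet E_j$. Consider the
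Slater determinant
\[ W=\bigwedge_{i=1}^d\big(\sqrt{w_1}\,e_i^1+\sqrt{w_2}\,e_i^2
     +\sqrt{w_3}\,e_i^3\big)\in\ext^\bullet(E_1\oplus E_2\oplus E_3)=\FF. \]
It is the image of $e_1\wedge\cdots\wedge e_d$ under the adjoint of the algebra
map $e_i^j\mapsto\sqrt{w_j}\,e_i$. Let $\delta_x$ be the automorphism of
$\ext^\bullet E$ that multiplies degree $a$ by $x^{a/2}$. Then
\begin{equation}\label{kernel}
 \bra W,\xi_1\otimes\xi_2\otimes\xi_3\ket
 =\int\delta_{w_1}\xi_1\wedge\delta_{w_2}\xi_2\wedge\delta_{w_3}\xi_3.
\end{equation}

Let $\rho_d$ be the projection onto $W$. We claim that $|W|^2\,m(\rho_d)\le1$.
Since $\rho_d=\rho_1^{\otimes d}$ and $|W|^2=(w_1+w_2+w_3)^d$,
Corollary~\ref{states}.2 reduces the claim to $d=1$. An even operator $X_j$ is
then diagonal. Denote its entries on $e_1^j$ and on $1$ by
$\sqrt{t_j}\,\alpha_j$ and $\sqrt{1-t_j}\,\beta_j$. Its squared norm is
$N_j=t_j|\alpha_j|^2+(1-t_j)|\beta_j|^2$, and
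\[ \bra W,X_1X_2X_3W\ket=t_1\alpha_1\beta_2\beta_3+t_2\beta_1\alpha_2\beta_3
   +t_3\beta_1\beta_2\alpha_3. \]
To bound this, we may take $\alpha_j,\beta_j\ge0$. Set $v=t_1+t_2$,
$\alpha=(t_1\alpha_1\beta_2+t_2\beta_1\alpha_2)/v$ and $\beta=\beta_1\beta_2$.
Expanding both sides shows that
\[ N_1N_2-v\alpha^2-(1-v)\beta^2=t_1t_2\Big[(\alpha_1\alpha_2-\beta_1\beta_2)^2
   +\frac{1-v}v\,(\alpha_1\beta_2-\beta_1\alpha_2)^2\Big]\ge0. \]
As $t_3=1-v$, the Cauchy--Schwarz inequality gives
\[ \bra W,X_1X_2X_3W\ket=v\alpha\beta_3+(1-v)\beta\alpha_3\le(N_1N_2N_3)^{1/2}, \]
which proves the claim.

By Corollary~\ref{states}.3, the absolute value of (\ref{kernel}) is at most
$|\xi_1|\,|\xi_2|\,|\xi_3|$. Replacing $\xi_j$ by $\delta_{w_jQ}^{-1}\xi_j$ and
squaring, we get
\[ Q^{-d}\,\Big|\int\xi_1\wedge\xi_2\wedge\xi_3\Big|^2
   \le\prod_{j=1}^3\sum_a\big(t_j(1-t_j)\big)^{-a/2}|\xi_j^{(a)}|^2. \]
Since $Q^d=\prod_j(1-t_j)^{d/2}$, this is (\ref{trilinear}).\\
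2. With $x=3/\sqrt2$, we have $\|\xi\|_{1/3}=(2/3)^{d/4}|\delta_x\xi|$ and
$\|\xi\|_{2/3}=3^{-d/4}|\delta_x\xi|$. Apply part~1 with $s=t=\frac13$ to
$\delta_x^{-1}\xi$ and $\delta_x^{-1}\eta$.\\
3. Let $d=2n$. Since $|\omega^p/p!|^2=\binom np$, the binomial theorem gives
$\|e^{t\omega}\|_t=1$ and $|e^{t\omega}|^2=(1+t^2)^n$. Both equalities follow.
\qed

Some parity assumption is necessary, as $d=1$ and $\xi=\eta=1+e_1/\sqrt2$ show.
Among unit forms of definite parity, the maximum of $|\xi\wedge\eta|^2$ is $1$
for $d=1$ and $4/3$ for $d=2$. Thus the maximal overlap of $W$ with product
vectors is not multiplicative, although $m$ is.

\subsection{Reduced density matrices}

For a unit vector $\psi\in\ext^NE$, the $K$-particle density matrix is the
operator on $\ext^KE$ with quadratic form $\xi\mapsto|\iota_\xi\psi|^2$. Here
$\iota_\xi$ is the adjoint of exterior multiplication by $\xi$. Maximising its
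largest eigenvalue over $\psi$ gives $\lambda(K,N-K,d-N)$. With the convention
$0^0=1$, define
\[ B(a,b,c)=\left(\frac{(a+b)^{a+b}\,(b+c)^{b+c}\,(a+c)^{a+c}}
   {a^a\,b^b\,c^c\,d^d}\right)^{1/2},\qquad d=a+b+c. \]

\begin{thm}\label{rdm}
Let $a+b+c=d\ge2$, $K=a\ge1$ and $N=a+b$. Then\\
1. we have
\[ \lambda(a,b,c)\le B(a,b,c)
   \le\left(\frac{N^N}{K^K(N-K)^{N-K}}\right)^{1/2}
   \le\Big(\frac{eN}K\Big)^{K/2}; \]
2. if $a,b,c$ are positive and even, then
\[ Y(a,b,c)\le\lambda(a,b,c)\le e\sqrt{\min(a,b,c)/2}\;\,Y(a,b,c); \]
3. for all parities, $\log\lambda(a,b,c)=\log B(a,b,c)+O(\log d)$, with an
absolute implied constant. In particular, if $(a,b,c)/d\to(t_1,t_2,t_3)$ as
$d\to\infty$, then
\[ \frac1d\log\lambda(a,b,c)\longrightarrow
   \frac12\sum_{j=1}^3\big[(1-t_j)\log(1-t_j)-t_j\log t_j\big]. \]
\end{thm}

\pf
1. If $b=0$ or $c=0$, then $\lambda=B=1$. Otherwise, the first inequality is
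Theorem~\ref{product}.1 for homogeneous forms, with $s=a/d$ and $t=b/d$. For the
second, note that
\[ \frac{\partial}{\partial c}\log B^2=\log\frac{(a+c)(b+c)}{c\,(a+b+c)}\ge0, \]
and let $c\to\infty$. The third follows from $(1+a/b)^b\le e^a$.\\
2. Write $(a,b,c)=(2p,2q,2h)$ and $n=p+q+h$. The forms $\omega^p$ and $\omega^q$
give
\[ \lambda(a,b,c)\ge\binom{p+q}p^2\binom n{p+q}\Big/\binom np\binom nq
   =Y(a,b,c). \]
Let $\varphi(j)=j!\,e^j/j^j$. The ratio
$\varphi(j+1)/\varphi(j)=e\,(j/(j+1))^j$ decreases to $1$, so $\log\varphi$ is
increasing and concave. Hence $\varphi(q)\le\varphi(p+q)$ and
$\varphi(h)\,\varphi(n)\le\varphi(p+h)\,\varphi(q+h)$. It follows that
\[ \frac BY=\frac{\varphi(p)\,\varphi(q)\,\varphi(h)\,\varphi(n)}
   {\varphi(p+q)\,\varphi(q+h)\,\varphi(p+h)}\le\varphi(p)\le e\sqrt p. \]
As $B/Y$ is symmetric in $p,q,h$, we may take $p$ to be the smallest. Now use
part~1.\\
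3. The function $\lambda$ is non-decreasing in each variable: add one basis
vector to $E$ and multiply it into $\xi$, into $\eta$, or into neither. Round
$a,b,c$ down to even numbers. Each $x^x$ in the definition of $B$ changes by at
most a factor $(ed)^3$, so $\log B$ changes by $O(\log d)$. The lower bound now
follows from part~2, or from $\lambda=B=1$ if a rounded degree is zero. The
upper bound is part~1.
\qed

The last two bounds in part~1 do not involve $d$, so they hold for fermions in
any separable Hilbert space. For example, when $K=N/2$ the largest eigenvalue is
at most $2^{N/2}$. If $4$ divides $N$, pairing states approach
$\binom{N/2}{N/4}$ as $d\to\infty$.

\section{Concluding remarks}\label{con}

For both statistics, the overlap of two vacua is a power of a determinant, and
the closest product vector is governed by Gaussian vectors. The differences
reflect the geometry of the spaces of polarisations. For bosons the determinant
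never vanishes. Every Gaussian vector is described by a strict contraction in
every polarisation, and a single copy of the system suffices. For fermions the
determinant vanishes on the cut locus, and the amplitude between two vacua has
no fixed sign. Pairing the system with its conjugate makes this amplitude
non-negative. Passing to a nearby mixed state then makes it positive, with a
convergent logarithmic series. The example in \S\ref{wedge} shows that
multiplicativity fails without the pairing.

The factor in Theorem~\ref{rdm}.2 has a simple origin. The maximiser
$e^{t\omega}$ is spread over many degrees, and we keep only one. Fixing the
degree in each replica would insert an oscillating integral into $F_r$, and we
would lose the positivity used in the proof of Theorem~\ref{main}. We therefore
leave open the equality (\ref{yang}) and its analogue for odd degrees. We also
leave open the best constant in Theorem~\ref{product} for odd $d$, and the
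extension of Corollary~\ref{states} to other Schatten norms.

\vspace{20pt}
\appendix
\noindent{\bf\Large Appendix}

\section{Traces of words in random matrices}\label{A}

\subsection{Permutation matrices}

Let $\pi_1,\dots,\pi_k$ be independent uniform permutations of $r$ points. The
trace of $w(\pi)$ is its number of fixed points. The following estimate is of a
standard kind. We include the proof because we need decay faster than any
exponential.

\begin{lem}\label{perm}
1. If $w\in\Gamma\setminus\{1\}$, $0<\delta\le1$ and $C>0$, then
$\mathbb P(\tr w(\pi)\ge\delta r)\le e^{-Cr}$ for all large $r$.\\
2. If $S\subset\Gamma\setminus\{1\}$ is finite and $C>0$, then
$\log\EE\exp\big(C\sum_{w\in S}\tr w(\pi)\big)=o(r)$.
\end{lem}

\pf
1. Write $w=y_\ell\cdots y_1$ in reduced form. The path of a point $z_0$ is the
sequence $z_i=y_i(\pi)z_{i-1}$, $1\le i\le\ell$. It is closed exactly when $z_0$
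is fixed. Every point occurs in a given position on exactly one path, so a
closed path meets at most $\ell^2$ closed paths. Hence if there are $\delta r$
fixed points, there are $h=\lfloor\delta r/2\ell^2\rfloor$ pairwise disjoint
closed paths. Note that $h\ell\le r/2$.

Fix $h$ starting points and reveal their paths one after another, step by step.
Suppose that the current path has so far avoided the earlier paths and has not
repeated a point. The only revealed edge at its current endpoint is the one by
which it arrived, if any. Since $w$ is reduced, the next step is not yet
determined, and it is uniform among at least $r/2$ points. It returns to a point
of the current path with probability at most $2\ell/r$. A closed path disjoint
from the earlier ones must make such a return. Given the earlier paths, this has
probability at most $2\ell^2/r$. Therefore
\[ \mathbb P(\tr w(\pi)\ge\delta r)\le\binom rh\Big(\frac{2\ell^2}r\Big)^h
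   \le\Big(\frac{2e\ell^2}h\Big)^h. \]
Since $h$ grows linearly in $r$, the claim follows.\\
2. The expectation is at least $1$ and at most
\[ e^{C|S|\delta r}+e^{C|S|r}\sum_{w\in S}\mathbb P(\tr w(\pi)\ge\delta r). \]
The second term tends to zero by part~1, and $\delta$ is arbitrary.
\qed

\subsection{Orthogonal matrices}

We use the asymptotic freeness of Haar orthogonal matrices in the following
form.

\begin{lem}\label{haar} {\rm(\cite{CS})}
Let $u_1,\dots,u_k$ be independent and Haar distributed in $\OG(r)$. For every
$w\in\Gamma\setminus\{1\}$, we have $\frac1r\,\EE\tr w(u)\to0$ as $r\to\infty$.
\end{lem}

\section{Calculus of Gaussian forms}\label{B}

\subsection{The overlap formula}\label{B1}

We derive the classical formula (\ref{overlap}). Let $\partial_p$ be the adjoint
of exterior multiplication by $\theta^p$. Then
$\partial_pG_B=\sum_qB_{pq}\theta^q\wedge G_B$, and likewise for $A$. For
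$0\le t\le1$, put $f(t)=\bra G_A,G_{tB}\ket$ and
$C_{pq}=\bra G_A,\theta^p\wedge\theta^q\wedge G_{tB}\ket$. The matrix $C$ is
skew-symmetric, and
\[ C_{pq}=\sum_iA_{pi}\bra G_A,\partial_i(\theta^q\wedge G_{tB})\ket
   =A_{pq}f(t)+t\,(ABC)_{pq}. \]
So $C=f(t)\,(1-tAB)^{-1}A$ and
\[ f'(t)=-\tfrac12\tr(BC)=-\tfrac12f(t)\tr\big((1-tAB)^{-1}AB\big). \]
Integrating from $f(0)=1$ gives (\ref{overlap}).

\subsection{Rotation-invariant forms}

We recall two standard facts (see \cite{GW}). First, the even part of $\HH_0(V)$
is a unitary half-spin representation of $\Spin(2D)$, with highest weight vector
$1$. The Gaussian rays form the orbit of the ray of $1$. This orbit is the space
of polarisations of the doubled system $V\oplus V$, and we write $d\Phi$ for its
invariant probability measure. Second, the $\OG(r)$-invariants in a tensor power
of $\CO^r$ are spanned by complete contractions in pairs.

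\begin{lem}\label{inv} {\rm(cf.\ \cite{Ho})}
The orthogonal projection onto the $\OG(r)$-invariants in
$\HH_0(V\otimes\RE^r)$ is
\[ \psi\longmapsto D_r\int\bra\Phi^{[r]},\psi\ket\,\Phi^{[r]}\,d\Phi, \]
where $\Phi$ runs over Gaussian unit vectors modulo phase and
$D_r\le(r+1)^{2^D}$.
\end{lem}

\pf
Let $\theta_i^p$, $1\le i\le r$, be the copies of $\theta^p$. The exterior
algebra is an equivariant quotient of the tensor algebra. By the second fact,
its invariants are generated by the commuting elements
$\Theta^{pq}=\sum_i\theta_i^p\wedge\theta_i^q$, $p<q$. Since
$G_Z^{[r]}=\exp\sum_{p<q}Z_{pq}\Theta^{pq}$, taking Taylor coefficients in $Z$
shows that the invariants are exactly the span of the $\Phi^{[r]}$.

We may identify $\Phi^{[r]}$ isometrically with $\Phi^{\otimes r}$ in the $r$-th
tensor power of the half-spin representation. The span is then generated by the
highest weight vector $1^{\otimes r}$, so it is irreducible. Its dimension $D_r$
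is at most that of the $r$-th symmetric power, which is at most $(r+1)^{2^D}$.
The integral of the projections onto the $\Phi^{[r]}$ is supported on this span,
commutes with $\Spin(2D)$ and has trace $1$. Schur's lemma gives the formula.
\qed

\begin{thebibliography}{99}
\small

\bibitem{Ad} G.~Adesso, Non-optimality of fermionic Gaussian entanglement of
formation, arXiv:2611.37222.

\bibitem{Be} J.~S.~Bell, On a conjecture of C.~N.~Yang, Phys. Lett. 2 (1962) 116.

\bibitem{Br} S.~Bravyi, Classical capacity of fermionic product channels,
arXiv:quant-ph/0507282.

\bibitem{BSS} J.~Burkat, M.~Studzi\'nski and S.~Strelchuk, Exponential de
Finetti theorems for fermionic Gaussian states, arXiv:2607.25779.

\bibitem{CL93} E.~A.~Carlen and E.~H.~Lieb, Optimal hypercontractivity for Fermi
fields and related non-commutative integration inequalities, Commun. Math. Phys.
155 (1993) 27--46.

\bibitem{CL08} E.~A.~Carlen and E.~H.~Lieb, Brascamp--Lieb inequalities for
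non-commutative integration, Doc. Math. 13 (2008) 553--584.

\bibitem{CDP} W.-K.~Chen, N.~Dafnis and G.~Paouris, Improved H\"older and reverse
H\"older inequalities for Gaussian random vectors, Adv. Math. 280 (2015)
643--689.

\bibitem{CS} B.~Collins and P.~\'Sniady, Integration with respect to the Haar
measure on unitary, orthogonal and symplectic group, Commun. Math. Phys. 264
(2006) 773--795.

\bibitem{GW} R.~Goodman and N.~R.~Wallach, Symmetry, representations, and
invariants, Springer, 2009.

\bibitem{Ha} A.~W.~Harrow, The church of the symmetric subspace, arXiv:1308.6595.

\bibitem{Ho} R.~Howe, Remarks on classical invariant theory, Trans. Amer. Math.
Soc. 313 (1989) 539--570.

\bibitem{IKKS} T.~Iwaniec, J.~Kauhanen, A.~Kravetz and C.~Scott, The
Hadamard--Schwarz inequality, J. Funct. Spaces Appl. 2 (2004) 191--215.

\bibitem{Li} E.~H.~Lieb, Gaussian kernels have only Gaussian maximizers, Invent.
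Math. 102 (1990) 179--208.

\bibitem{Lu} W.~L\"uck, Approximating $L^2$-invariants by their
finite-dimensional analogues, Geom. Funct. Anal. 4 (1994) 455--481.

\bibitem{Ly} R.~Lyons, Asymptotic enumeration of spanning trees, Combin. Probab.
Comput. 14 (2005) 491--522.

\bibitem{Re} R.~Reuvers, An algorithm to explore entanglement in small systems,
Proc. R. Soc. A 474 (2018) 20180023.

\bibitem{SV} A.~Schrijver and W.~G.~Valiant, On lower bounds for permanents,
Indag. Math. 42 (1980) 425--427.

\bibitem{Vo} P.~O.~Vontobel, Counting in graph covers: a combinatorial
characterization of the Bethe entropy function, IEEE Trans. Inform. Theory 59
(2013) 6018--6048.

\bibitem{WH} R.~F.~Werner and A.~S.~Holevo, Counterexample to an additivity
conjecture for output purity of quantum channels, J. Math. Phys. 43 (2002)
4353--4357.

\bibitem{Wo} N.~M.~J.~Woodhouse, Geometric quantization and the Bogoliubov
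transformation, Proc. R. Soc. Lond. A 378 (1981) 119--139.

\bibitem{Wu} S.~Wu, Projective flatness in the quantisation of bosons and
fermions, arXiv:1008.5333.

\bibitem{Y62} C.~N.~Yang, Concept of off-diagonal long-range order and the
quantum phases of liquid He and of superconductors, Rev. Mod. Phys. 34 (1962)
694--704.

\bibitem{Y63} C.~N.~Yang, Some properties of the reduced density matrix, J. Math.
Phys. 4 (1963) 418--419.

\bibitem{dF} A quantitative de Finetti theorem for fermion pairs, preprint
(2026), arXiv:2612.22877.

\end{thebibliography}
\end{document}
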